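\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\red}{red}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\SL}{\mathrm{SL}}

\title{On the Relative Index Theorem for Collars of Optimal Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schick and Seyedhosseini showed that the relative index of Chang, Weinberger and Yu is the image of an absolute index if the manifold is compact and the metric is a product of positive scalar curvature near the boundary. We prove this formula without product structure and without compactness, in real $K$-theory and for the maximal Roe algebras. It suffices that the scalar curvature is at least $n(n-1)$ on a collar of width greater than $2\pi/n$. This constant is optimal.

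For compact manifolds we determine exactly which lower bounds for the mean curvature of the boundary, and for the scalar curvature as a function of the distance from the boundary, force the relative index to vanish. We also give an example in which the maximal relative index is non-zero, although its image in the quotient completion of Schick and Seyedhosseini vanishes.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{SS} Schick and Seyedhosseini compare two higher indices of the Dirac operator on a compact spin manifold $M$ of dimension $n$ with boundary $N$. Put $\Gamma=\pi_1(M)$ and $\Lambda=\pi_1(N)$. The first index is the relative index $\mu([M,N])$ of Chang, Weinberger and Yu \cite{CWY}. It lies in the third group of the exact sequence
\begin{equation}\label{eq:les}
K_n(C^*(\Lambda))\to K_n(C^*(\Gamma))\xrightarrow{j}K_n(C^*(\Gamma,\Lambda))\xrightarrow{\partial}K_{n-1}(C^*(\Lambda)).
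\end{equation}
The second is an absolute index $\Ind(g)\in K_n(C^*(\Gamma))$, defined if the metric $g$ is a product of positive scalar curvature near $N$. The main theorem of \cite{SS}, proved for the quotient completion $C^*_q$ introduced there, is
\begin{equation}\label{eq:SS}
j(\Ind(g))=\mu([M,N]).
\end{equation}
It implies that $\mu([M,N])=0$ if such a metric has positive scalar curvature everywhere.

The product structure allows one to attach an infinite cylinder of positive scalar curvature to $M$. Our goal is to find out how much of this cylinder is needed. It turns out that a definite finite length suffices, that the metric need not be a product anywhere, and that $M$ and $N$ may be non-compact.

Let $V\subsetneq M$ be a closed connected neighbourhood of $N$ which is a submanifold with boundary. Its \emph{width} is $\dist(N,M\setminus V)$. We call $V$ a \emph{collar} if it is diffeomorphic to $N\times[0,1]$; this is no condition on the metric. In the non-compact case the group $C^*$-algebras are replaced by equivariant Roe algebras. To define their maximal completions and the map $\mu$, we ask that the universal coverings be \emph{tame} (Definition~\ref{def:tame}). This condition is automatic in the compact case and depends only on the bi-Lipschitz class of $g$.

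\begin{theorem}\label{thm:A}
Let $(M,g)$ be a connected, metrically complete spin manifold of dimension $n\ge2$ with boundary $N$. Let $V$ be as above, with $\widetilde M$ and $\widetilde V$ tame. Suppose that for some $a>0$
\[
\scal\ge n(n-1)a^2\ \text{ on }V,\qquad \dist(N,M\setminus V)>\frac{2\pi}{na}.
\]
Let $Z\subset M$ be a closed set outside which the scalar curvature is uniformly positive, with preimage $\hat Z\subset\widetilde M$. Then $g$ determines an absolute index $\Ind_Z(g)\in K_n(C^*_{\max}(\hat Z\subset\widetilde M)^{\Gamma})$, and
\[
j(\Ind_Z(g))=\mu([M,V]).
\]
In particular $\mu([M,V])=0$ if the scalar curvature is uniformly positive on $M$. The same holds for the quotient completion, and for the reduced one if $\pi_1(V)\to\pi_1(M)$ is injective.
\end{theorem}

If $M$ is compact and $V$ is a collar, then $\mu([M,V])=\mu([M,N])$. One recovers \eqref{eq:SS} by attaching a long finite cylinder (Proposition~\ref{prop:compare}). Theorem~\ref{thm:gap} is a version for arbitrary Dirac operators, in which the curvature hypothesis is replaced by a spectral gap on $V$.

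The constant cannot be improved. In fact, for compact manifolds we obtain a necessary and sufficient condition which includes the limiting case, variable curvature bounds and the mean curvature $H$ of $N$. Our convention is that $H=n-1$ for the boundary of the Euclidean unit ball.

\begin{theorem}\label{thm:B}
Let $n\ge2$, $\ell>0$, $H_0\in\R$, and let $s_0\colon[0,\ell]\to[0,\infty)$ be continuous. For the maximal as well as for the quotient completion, the following are equivalent.
\begin{enumerate}
\item There is a non-zero $y\in H^1(0,\ell)$ with $y(\ell)=0$ and
\[
\int_0^\ell\Bigl(\tfrac{4(n-1)}{n}\,y'^2-s_0y^2\Bigr)dr\le 2H_0\,y(0)^2 .
\]
\item We have $\mu([M,N])=0$ for every compact connected spin $n$-manifold $M$ of positive scalar curvature whose boundary $N$ is connected, satisfies $H\ge H_0$ and has a collar of width at least $\ell$, and for which $\scal(x)\ge s_0(\dist(x,N))$ whenever $\dist(x,N)\le\ell$.
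\end{enumerate}
\end{theorem}

For $s_0=n(n-1)$, condition (1) says that $\ell\ge2\pi/n$ or $H_0\ge(n-1)\cot(n\ell/2)$. For $s_0=0$ it says that $H_0\ell\ge2(n-1)/n$. When (1) fails, our counterexamples have $\partial\mu([M,N])\ne0$, so that no formula of the type \eqref{eq:SS} can hold for them.

It is suggested in \cite{SS} that in practice nothing is lost by using $C^*_q$ instead of $C^*_{\max}$. In real $K$-theory an obstruction can be lost.

\begin{theorem}\label{thm:C}
There is a compact connected spin manifold $M$ of dimension $10$, whose boundary $N$ is connected and admits positive scalar curvature, such that $\mu([M,N])$ is non-zero in $K_{10}(C^*_{\max}(\Gamma,\Lambda))$ and zero in $K_{10}(C^*_q(\Gamma,\Lambda))$.
\end{theorem}

Several versions of \eqref{eq:SS} are known. For compact manifolds and the maximal completion, it follows from the work of Deeley and Goffeng \cite{DG} together with Kubota's comparison of the different relative indices \cite{Ku}. Seyedhosseini \cite{Se} gives a short proof for $C^*_q$ in real $K$-theory and in all dimensions. These results use a cylindrical end. Guo, Xie and Yu \cite{GXY} prove the Lichnerowicz theorem in the maximal Roe algebra, assuming a positive injectivity radius and bounds on all derivatives of the curvature. For tame coverings, Proposition~\ref{prop:positive} below needs no such bounds. Relative obstructions for incomplete metrics with sufficiently long ends appear in \cite{WXY,Lo}, and a secondary index on relative $K$-homology is studied in \cite{Ly}.

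The number $2\pi/n$ is the constant of Gromov's band width inequality \cite{Gr}. The index theoretic form of that inequality is due to Cecchini \cite{Ce} and Zeidler \cite{Z2}; see \cite{CZ} for the role of mean curvature and \cite{HW} for non-compact bands. In the compact case of Theorem~\ref{thm:A} it gives $\partial\mu([M,N])=0$, so that $\mu([M,N])$ has some preimage under $j$. What we add is a distinguished preimage which vanishes for positive scalar curvature. Example~\ref{ex:torus} illustrates the difference. In low dimensions, $\mu$-bubble constructions like those of Wang and Zhu \cite{WZ} may offer another route to the compact vanishing statement.

Our method is direct. We choose a function $f$ which falls from $+\infty$ to $-\infty$ across $V$, and show that the relative index is represented by the path of operators
\[
D+\max(f,s)\,\sigma,\qquad -\infty\le s\le\infty,
\]
where $\sigma$ is an additional Clifford generator. At $s=-\infty$ the operator lives on $V$ and therefore lifts to $\widetilde V$. The main point is that the differential inequality which makes $D+f\sigma$ invertible survives taking maxima with constants. Hence the whole path needs no more width than its starting point. The cotangent potential comes from \cite{Gr,Ce,Z2}. A bounded potential depending on the parameter of the mapping cone occurs in Kubota's relative Mishchenko bundle \cite{Ku}. We localise indices in the manner of Roe \cite{Ro} and Zeidler \cite{Z1}.

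\begin{remark}
For non-compact manifolds we make no assertion at the limiting width, and we treat only free actions.
\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec:roe} deals with Roe algebras and the relative index map, and Section~\ref{sec:calculus} with the functional calculus for potentials which take infinite values. The two indices are constructed in Section~\ref{sec:indices}. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:main}, \ref{sec:sharp} and \ref{sec:q}.

\section{Roe Algebras and the Relative Index Map}\label{sec:roe}

We use the spectral picture of $K$-theory for graded Real $C^*$-algebras, as in \cite[Section~2]{Z1}. Forgetting the Real structures gives the complex statements. Let $\cS=C_0(\R)$, graded by parity, and let $\cS_\epsilon=C_0(-\epsilon,\epsilon)$. The inclusion $\cS_\epsilon\to\cS$ is a graded homotopy equivalence. A graded homomorphism from either algebra to $A\hat\otimes\Cl_{p,q}$ defines a class in $K_{p-q}(A)$.

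Let $S$ be the graded tensor product of the $\Cl_n$-linear spinor bundle with $\Cl_{0,1}$, and let $D$ be its Dirac operator. Left multiplication by the generator of $\Cl_{0,1}$ is an odd, parallel, self-adjoint involution $\sigma$. It anticommutes with the Clifford multiplication $c$ and with $D$. All operators on $L^2(S)$ will commute with the right action of $\Cl_{n,1}$, and we suppress this tensor factor in the notation for algebras. The Bott isomorphism
\[
\beta\colon K_n(A)\to K_{n-1}(C_0(\R,A))
\]
is the product with the class of $s\mapsto s\sigma$. It takes the class of $\alpha\mapsto\alpha(D)$, formed without the factor $\Cl_{0,1}$, to that of $\alpha\mapsto(s\mapsto\alpha(D+s\sigma))$.

\subsection{Tame Coverings}
Let $W$ be a connected, metrically complete Riemannian manifold, possibly with boundary. Let $X=\widetilde W$ with its length metric, and let $G=\pi_1(W)$. The preimage in $X$ of a set $Z\subset W$ is denoted by $\hat Z$.

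\begin{definition}\label{def:tame}
We call $X$ \emph{tame} if it has a $G$-invariant open cover $\cO$, with positive Lebesgue number and members of uniformly bounded diameter, such that
\begin{itemize}
\item $\gamma O\cap O=\emptyset$ for all $O\in\cO$ and $\gamma\ne1$;
\item for each $R$, the number of members which meet a ball of radius $R$ is uniformly bounded.
\end{itemize}
\end{definition}

For trivial $G$ this is bounded geometry in the coarse sense. The condition holds if $W$ is compact, or compact with a cylindrical end attached. We assume it from now on.

Let $\R(X)^G$ be the $*$-algebra of invariant, locally compact operators of finite propagation on $L^2(X,S)$. A unitary representation $\rho$ of $G$ defines a flat Hilbert bundle $E_\rho$ over $W$. For a compactly supported $u\in L^2(X,S)$ and a vector $\xi$, we view $[u\otimes\xi]=\sum_\gamma\gamma u\otimes\rho(\gamma)\xi$ as a section of $S\otimes E_\rho$ over $W$.

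\begin{lemma}\label{lem:roe}\leavevmode
\begin{enumerate}
\item For each $R$ there is $K_R$ such that $\|\pi(T)\|\le K_R\|T\|$ for every $*$-representation $\pi$ of $\R(X)^G$ and every $T$ of propagation at most $R$.
\item The formula $\rho_*(T)[u\otimes\xi]=[Tu\otimes\xi]$ defines a $*$-representation of $\R(X)^G$ on $L^2(W,S\otimes E_\rho)$.
\item Every $*$-representation of the ideal of operators supported near $\hat Z$ extends to $\R(X)^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the decomposition of \cite[Lemma~3.4]{GWY}. Choose an invariant Borel partition $X=\bigsqcup_{O\in\cO}X_O$ with $X_O\subset O$, and write operators as block matrices. Call $T\in\R(X)^G$ elementary if each row and each column contains at most one non-zero block. The orbits of pairs of members of $\cO$ at distance at most $R$ are the edges of a bipartite multigraph on two copies of $\cO/G$. Its degrees are bounded, so it has a proper edge colouring with a finite number $K_R$ of colours. Since $G$ acts freely on $\cO$, this splits every $T$ of propagation at most $R$ into $K_R$ elementary operators of norm at most $\|T\|$.

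Let $T$ be elementary. Then $T^*T$ belongs to the $C^*$-algebra of block diagonal elements of $\R(X)^G$, on which every representation is contractive. This proves (1). Moreover $\|T\|^2-T^*T=T_0^2$ with $T_0$ self-adjoint, invariant and block diagonal. Hence
\[
\Bigl\|\sum[Tu_i\otimes\xi_i]\Bigr\|^2+\Bigl\|\sum[T_0u_i\otimes\xi_i]\Bigr\|^2=\|T\|^2\Bigl\|\sum[u_i\otimes\xi_i]\Bigr\|^2 .
\]
So $\rho_*(T)$ is well defined and bounded, which gives (2). If $\pi$ is a representation of the ideal in (3), the same computation shows that $\sum\pi(a_i)\xi_i\mapsto\sum\pi(Ta_i)\xi_i$ is well defined and bounded. This defines the extension on the essential subspace of $\pi$, and we take it to be zero on the complement.
\end{proof}

By (1), the maximal completion $C^*_{\max}(X)^G$ exists. The reduced completion is defined by $\rho=\ell^2(G)$, and the quotient completion by all $\rho=\ell^2(G/G_0)$ with $G_0$ normal. If $W$ is compact, the maximal completion is defined by all $\rho$, and $C^*_d(X)^G\cong C^*_d(G)\otimes\mathbb K$ for $d\in\{\red,q,\max\}$. The closure of the ideal in (3) is denoted by $C^*_d(\hat Z\subset X)^G$. It is zero if $Z=\emptyset$.

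\begin{remark}
By (3), $C^*_{\max}(\hat Z\subset X)^G$ is the direct limit of the maximal Roe algebras of the metric neighbourhoods of $\hat Z$. It therefore has the $K$-theory of $C^*_{\max}(\hat Z)^G$. For tame coverings this answers the question, raised in \cite[Section~2]{SS}, whether this remains true when $\hat Z$ is not cocompact.
\end{remark}

Let $\cS_0\subset\cS$ be the dense subalgebra of functions whose Fourier transform lies in $C_c^\infty(\R)$.

\begin{lemma}\label{lem:PW}
Every $*$-homomorphism from $\cS_0$ to a $C^*$-algebra extends to $\cS$.
\end{lemma}

\begin{proof}
By Gelfand theory it suffices to show that each non-zero $*$-character $\omega$ of $\cS_0$ is evaluation at a real number. Choose $\alpha_0$ with $\omega(\alpha_0)=1$, and put $z=\omega(x|\alpha_0|^2)\in\R$. Then $\omega(x\alpha)=\omega(x|\alpha_0|^2\alpha)=z\,\omega(\alpha)$ for all $\alpha\in\cS_0$. If $\alpha(z)=0$, then $\alpha/(x-z)\in\cS_0$ by the Paley--Wiener theorem, so $\omega(\alpha)=0$. Thus $\omega$ is a multiple of evaluation at $z$. Being multiplicative, it equals this evaluation.
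\end{proof}

\subsection{The Relative Index Map}\label{sec:mu}
Let $V\subset M$ be as in the introduction. From now on $\Gamma=\pi_1(M)$ and $\Lambda=\pi_1(V)$, and $\varphi\colon\Lambda\to\Gamma$ is induced by the inclusion. The completion $d$ is $\max$ or $q$, or also $\red$ if $\varphi$ is injective. We abbreviate
\[
A(V)=C^*_d(\widetilde V)^\Lambda,\qquad A(M)=C^*_d(\widetilde M)^\Gamma .
\]
Let $p\colon\widetilde V\to\widetilde M$ be the $\varphi$-equivariant lift of the inclusion, and let $p_*$ denote summation over its fibres. Applying Lemma~\ref{lem:roe}(2) to the representation of $\Lambda$ on $\ell^2(\Gamma)$ gives the homomorphism $\psi\colon A(V)\to A(M)$ of \cite{CWY,SS}. For $T$ of finite propagation, $\psi(T)$ is the unique $\Gamma$-invariant operator which vanishes on $L^2(\widetilde M\setminus\hat V,S)$ and satisfies $\psi(T)p_*u=p_*Tu$ for compactly supported $u$. We parametrise the mapping cone as
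\[
C_\psi=\{(a,b)\in A(V)\oplus C([-\infty,\infty],A(M)):\ b(-\infty)=\psi(a),\ b(\infty)=0\}.
\]
The relative index lies in $K_{n-1}(C_\psi)$. For compact $M$ this is the group $K_n(C^*_d(\Gamma,\Lambda))$. The map $j$ is $\beta$ followed by the map induced by $C_0(\R,A(M))\subset C_\psi$. We use the same letter when $A(M)$ is replaced by one of its ideals.

The localisation algebra $A_L(M)$ is generated by the bounded, uniformly continuous functions $[1,\infty)\to A(M)$ whose propagation is finite and tends to zero. Define $A_L(V)$ and $\psi_L$ accordingly. Let $J\subset A_L(M)$ be the ideal generated by those functions which are supported in neighbourhoods of $\hat V$ with radius tending to zero.

We recall the $K$-theory of these three algebras from \cite[Section~2]{SS}. Their ideals of functions vanishing at infinity have trivial $K$-theory. By Lemma~\ref{lem:roe}(1), the quotients by these ideals do not depend on $d$. Lifting operators of small propagation identifies the quotients with their non-equivariant counterparts; the lift is bounded because $\cO$ has positive Lebesgue number and finite multiplicity. By \cite{QR} and \cite[Lemma~3.7]{Z1}, $A_L(M)$ then computes the locally finite $K$-homology of $M$, while $A_L(V)$ and $J$ both compute that of $V$, and $\psi_L\colon A_L(V)\to J$ is a $K$-theory isomorphism. Consequently the quotient map
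\[
e\colon C_{\psi_L}\to C_0(\R,A_L(M)/J)
\]
is a $K$-theory isomorphism too, and $K_n(M,V)=K_n(A_L(M)/J)$. The relative index map is
\[
\mu=(\mathrm{ev}_1)_*\circ e_*^{-1}\circ\beta\colon K_n(M,V)\to K_{n-1}(C_\psi).
\]

The fundamental class $[M,V]$ is obtained by excision from the Dirac operator of a complete manifold containing $M\setminus V$. Explicitly, choose a smooth $w\colon M\setminus N\to(0,1]$ which equals $1$ near the closure of $M\setminus V$ and for which $w^{-4}g$ is complete. Put $D_c=wDw$, and let $P$ be multiplication by the characteristic function of $\widetilde M\setminus\hat V$. Then $[M,V]$ is represented by
\begin{equation}\label{eq:fund}
\cS_0\ni\alpha\longmapsto\bigl(t\mapsto P\,\alpha(t^{-1}D_c)\,P\bigr)\bmod J .
\end{equation}
If $M$ is compact and $V$ is a collar, then $(M,N)\to(M,V)$ is a homotopy equivalence, and $\mu([M,V])=\mu([M,N])$ by naturality.

\section{Functions of Dirac Operators with Infinite Potentials}\label{sec:calculus}

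Let $W$, $X$ and $G$ be as before. Functions on $W$ are identified with their lifts to $X$.

\begin{definition}
Let $0<\delta<1$ and $C\ge0$. A \emph{potential of type $(\delta,C)$} is a continuous function $f\colon W\to[-\infty,\infty]$ which is infinite on $\partial W$, is locally Lipschitz on $U_f=\{|f|<\infty\}$, and satisfies $|df|\le\delta f^2+C$ almost everywhere on $U_f$.
\end{definition}

For $0<h\le1$ consider the odd symmetric operator
\[
B=B_{f,h}=hD+f\sigma
\]
on the compactly supported $H^1$-sections of $S$ over $\hat U_f$. Since $\sigma$ anticommutes with $D$,
\begin{equation}\label{eq:square}
\|Bu\|^2=h^2\|Du\|^2+\|fu\|^2+h\langle c(df)\sigma u,u\rangle .
\end{equation}
Write $\langle f\rangle=(1+f^2)^{1/2}$. As $\delta<1$, there is a constant $C_1$ depending only on the type such that
\begin{equation}\label{eq:apriori}
h\|Du\|+\|\langle f\rangle u\|\le C_1\|(B\pm i)u\| .
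\end{equation}

\begin{lemma}\label{lem:sa}
The operator $B$ is essentially self-adjoint on $L^2(\hat U_f,S)$, and $e^{i\tau B}$ has propagation at most $h|\tau|$. For $\alpha\in\cS$ the operator $\alpha(B)$, extended by zero to $L^2(X,S)$, is invariant and locally compact.
\end{lemma}

\begin{proof}
For $k\ge1$ let $f_k$ be the truncation of $f$ to $[-k,k]$. Choose a smooth $w_k\colon U_f\to(0,1]$ with $w_k=1$ on $\{|f|\le k\}$ and $w_k^2\le\dist(\cdot,W\setminus U_f)$ on $\{|f|\ge k+1\}$. Then $w_k^{-4}g\ge g$ is a complete metric on $U_f$, for which $w_kDw_k$ has unit propagation speed. By \cite{Ch} and the Trotter formula,
\[
B_k=h\,w_kDw_k+f_k\sigma
\]
is essentially self-adjoint, and $e^{i\tau B_k}$ has propagation at most $h|\tau|$ for this metric, hence also in $X$. The computation \eqref{eq:square} gives $\|\langle f_k\rangle u\|\le C_1\|(B_k\pm i)u\|$.

Put $\chi_k=1-\log\langle f_k\rangle/\log\langle k\rangle$. This function vanishes outside $\{|f|<k\}$, and on that set $B=B_k$. Also
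\[
|d\chi_k|+(1-\chi_k)\le(2+C)\,\langle f_k\rangle/\log\langle k\rangle .
\]
Given $v\in L^2(\hat U_f,S)$, let $u_k=(B_k\pm i)^{-1}v$. Then $\chi_ku_k$ lies in the domain of the closure of $B$, and as $k\to\infty$
\[
(B\pm i)\chi_ku_k=\chi_kv+h\,c(d\chi_k)u_k\to v,\qquad (1-\chi_k)u_k\to0 .
\]
So $B$ is essentially self-adjoint, and $B_k\to B$ in the strong resolvent sense. The wave operators therefore converge strongly, which gives the bound on the propagation.

Invariance is clear. Let $K\subset X$ be compact. The set $K\cap\{|f|\le k\}$ is compact in $\hat U_f$, so the product of its characteristic function with $(B\pm i)^{-1}$ is compact, by \eqref{eq:apriori}, ellipticity and Rellich's lemma. The corresponding operator for $K\cap\{|f|>k\}$ has norm at most $C_1/k$. Local compactness follows.
\end{proof}

\begin{lemma}\label{lem:res}
Let $f_1,f_2$ be potentials of the same type, and let $R_\nu$ be the extension by zero of $(B_{f_\nu,h_\nu}+i)^{-1}$. With a constant $C_2$ depending only on the type,
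\[
\|R_1-R_2\|\le C_2\bigl(\|\arctan f_1-\arctan f_2\|_\infty+|h_1-h_2|/h_1\bigr).
\]
\end{lemma}

\begin{proof}
Let $u_\nu$ be a compactly supported $H^1$-section over $\hat U_{f_\nu}$, and let $z_\nu$ be an $L^2$-section vanishing on $\hat U_{f_\nu}$. By Lemma~\ref{lem:sa}, the vectors
\[
v_1=(B_{f_1,h_1}+i)u_1+z_1,\qquad v_2=(B_{f_2,h_2}-i)u_2+z_2
\]
each range over a dense subspace of $L^2(X,S)$. We have $R_1v_1=u_1$ and $R_2^*v_2=u_2$. Thus
\[
\langle(R_1-R_2)v_1,v_2\rangle=(h_2-h_1)\langle Du_1,u_2\rangle+\langle(f_2-f_1)\sigma u_1,u_2\rangle+\langle u_1,z_2\rangle-\langle z_1,u_2\rangle ,
\]
where the second term is an integral over the set on which both potentials are finite. Put $\eta=\|\arctan f_1-\arctan f_2\|_\infty$. On that set $|f_1-f_2|\le\eta\langle f_1\rangle\langle f_2\rangle$. Where only $f_\nu$ is finite, $1\le\eta\langle f_\nu\rangle$. Now apply \eqref{eq:apriori} to each of the four terms.
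\end{proof}

\begin{proposition}\label{prop:calculus}
The map $\cS_0\ni\alpha\mapsto\alpha(B_{f,h})$ extends to a graded homomorphism
\[
\Phi^W_{f,h}\colon\cS\to C^*_d(X)^G
\]
with the following properties.
\begin{enumerate}
\item For fixed $\alpha$ and potentials of a fixed type, $\Phi^W_{f,h}(\alpha)$ depends uniformly continuously on $(\arctan f,\log h)\in C_b(W)\times\R$.
\item If $f$ is a potential on $M$ which is infinite on the closure of $M\setminus V$, then $\psi\circ\Phi^V_{f,h}=\Phi^M_{f,h}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If the Fourier transform of $\alpha\in\cS_0$ is supported in $[-R,R]$, then $\alpha(B)$ lies in $\R(X)^G$ and has propagation at most $hR$. Lemma~\ref{lem:PW} provides the extension.

Property (1) holds in the operator norm by Lemma~\ref{lem:res} and the Stone--Weierstrass theorem. By Lemma~\ref{lem:roe}(1) it then holds in $C^*_d(X)^G$ for $\alpha\in\cS_0$, and by density for all $\alpha$.

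For (2), use the same functions $w_k$ on $U_f$ for both coverings. Let $u$ be a smooth section with compact support in the preimage of $U_f$ in $\widetilde V$. For bounded $\tau$, the sections $e^{i\tau B_k}u$ are supported in a compact subset of this preimage. Hence $p_*e^{i\tau B_k}u$ solves the wave equation of $B_k$ over $\widetilde M$, and so it equals $e^{i\tau B_k}p_*u$. As $k\to\infty$, the supports stay in a fixed compact subset of $\widetilde V$, on which $p_*$ is $L^2$-bounded. We obtain $p_*\alpha(B)u=\alpha(B)p_*u$ for $\alpha\in\cS_0$. By density this holds for all compactly supported $u\in L^2(\widetilde V,S)$, since both sides are zero if $u$ vanishes over $U_f$. This is the characterising property of $\psi(\alpha(B))$.
\end{proof}

We write $\Phi_f^W=\Phi^W_{f,1}$ and
\[
\kappa=\frac{n}{4(n-1)}\scal .
\]
An inequality between operators on $L^2(X,S)$ need not hold in the maximal completion. A sum of squares of elements of $\R(X)^G$, however, is positive in every completion. We use this observation to carry over the Lichnerowicz argument.

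\begin{proposition}\label{prop:positive}
Let $Z\subset W$ be closed, possibly empty. Suppose that $\kappa+f^2-|df|\ge\epsilon^2$ almost everywhere on $U_f\setminus Z$. Then $\Phi^W_f(\cS_\epsilon)\subset C^*_d(\hat Z\subset X)^G$.
\end{proposition}

\begin{proof}
Let $\chi=\min(1,\dist(\cdot,\hat Z))$, and let $e_1,\dots,e_n$ be an invariant measurable orthonormal frame on $X$. Define
\[
L_0u=\bigl(\kappa+f^2+c(df)\sigma-\epsilon^2\bigr)^{1/2}\chi u,\qquad
L_\nu u=\sqrt{\tfrac n{n-1}}\,\bigl(\nabla_{e_\nu}+\tfrac1nc(e_\nu)D\bigr)(\chi u)
\]
for $1\le\nu\le n$, with $L_0u=0$ on $\hat Z$. Pointwise, $\sum_\nu|\nabla_{e_\nu}v+\frac1nc(e_\nu)Dv|^2=|\nabla v|^2-\frac1n|Dv|^2$. As in the proof of Friedrich's inequality \cite{Fr}, the Schr\"odinger--Lichnerowicz formula and \eqref{eq:square} give
\begin{equation}\label{eq:sos}
\|B\chi u\|^2-\epsilon^2\|\chi u\|^2=\sum_{\nu=0}^n\|L_\nu u\|^2
\end{equation}
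for compactly supported $u$. The left-hand side is continuous in the graph norm of $B$, and convergence in that norm implies local $H^1$-convergence on $\hat U_f$. So \eqref{eq:sos} holds on the whole domain of $B$, with the same local operators $L_\nu$.

Let $\alpha\in\cS_0$, and put $T=\alpha(B)$, $T_1=(x\alpha)(B)$ and $A_\nu=L_\nu T$. The $A_\nu$ are bounded, invariant and of finite propagation. By \eqref{eq:sos},
\[
\sum_\nu A_\nu^*A_\nu=(\chi T_1+c(d\chi)T)^*(\chi T_1+c(d\chi)T)-\epsilon^2T^*\chi^2T .
\]
The right-hand side is locally compact, so $A_\nu1_K$ is compact for every compact $K$. By finite propagation, so is $1_KA_\nu$. Hence $A_\nu\in\R(X)^G$. The right-hand side differs from $T_1^*T_1-\epsilon^2T^*T$ by an operator supported near $\hat Z$. Therefore $\Phi_f^W\bigl((x^2-\epsilon^2)|\alpha|^2\bigr)$ is positive modulo $C^*_d(\hat Z\subset X)^G$.

Modulo this ideal, $\Phi_f^W$ is restriction to a closed set $\Sigma\subset\R$ followed by an injective homomorphism. We have shown that $(x^2-\epsilon^2)|\alpha|^2\ge0$ on $\Sigma$ for all $\alpha\in\cS_0$. So $\Sigma$ does not meet $(-\epsilon,\epsilon)$.
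\end{proof}

\section{Higher Indices on Manifolds with a Neck}\label{sec:indices}

\subsection{A Cycle for the Relative Index}

\begin{definition}
A \emph{neck function} for $V$ is a potential $f$ on $M$ which equals $+\infty$ on $N$ and $-\infty$ on the closure of $M\setminus V$. It is \emph{admissible} if, for some $\epsilon>0$,
\[
\kappa+f^2-|df|\ge\epsilon^2\quad\text{almost everywhere on }U_f .
\]
\end{definition}

For a neck function $f$ and $s\in[-\infty,\infty]$ put $f^s=\max(f,s)$. These are potentials of the same type as $f$, and $\arctan f^s$ depends continuously on $s$ in the supremum norm. Moreover $f^{-\infty}=f$, while $\Phi^M_{f^\infty,h}=0$. The next result needs no curvature hypothesis.

\begin{proposition}\label{prop:cycle}
For every neck function $f$, the class $\mu([M,V])$ is represented by
\[
\Psi\colon\cS\to C_\psi,\qquad\Psi(\alpha)=\bigl(\Phi^V_f(\alpha),\ s\mapsto\Phi^M_{f^s}(\alpha)\bigr).
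\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:calculus} and the bound on the propagation,
\[
\Psi_L(\alpha)=\Bigl(t\mapsto\Phi^V_{f,1/t}(\alpha),\ \ (s,t)\mapsto\Phi^M_{f^s,1/t}(\alpha)\Bigr)
\]
defines a homomorphism $\cS\to C_{\psi_L}$ with $\mathrm{ev}_1\circ\Psi_L=\Psi$. We have to show that $e_*[\Psi_L]=\beta[M,V]$. In view of \eqref{eq:fund}, it suffices to check for $s\in\R$ and $\alpha\in\cS_0$ that
\begin{equation}\label{eq:diff}
t\longmapsto\alpha(t^{-1}D+f^s\sigma)-P\,\alpha(t^{-1}D_c+s\sigma)\,P
\end{equation}
belongs to $J$.

Let the Fourier transform of $\alpha$ be supported in $[-R,R]$. Both terms lie in $A_L(M)$ and have propagation at most $R/t$. Let $u$ be smooth, with compact support at distance greater than $2R/t$ from $\hat V$. For $|\tau|\le R$, the section $\exp(i\tau(t^{-1}D_c+s\sigma))u$ has compact support in $\widetilde M\setminus\hat V$. There $D_c=D$ and $f^s=s$, so it also solves the wave equation of $t^{-1}D+f^s\sigma$. Hence the two terms agree on $u$. It follows that \eqref{eq:diff} is supported within distance $3R/t$ of $\hat V$.
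\end{proof}

\subsection{The Absolute Index}\label{sec:abs}
Let $f$ be admissible, and let $Z\subset M$ be a closed set outside which the scalar curvature is uniformly positive. At almost every point of $U_{f^s}$, either $f^s=f$ and $df^s=df$, or $df^s=0$. After decreasing $\epsilon$, we therefore have for all $s$
\[
\kappa+(f^s)^2-|df^s|\ge\epsilon^2\quad\text{almost everywhere on }U_{f^s}\setminus Z .
\]
Let $\alpha\in\cS_\epsilon$. By Proposition~\ref{prop:positive}, $\Phi^M_{f^s}(\alpha)$ lies in $I_Z=C^*_d(\hat Z\subset\widetilde M)^\Gamma$. The same proposition, applied to $f$ and the empty set, gives
\begin{equation}\label{eq:ends}
\Phi^V_f(\alpha)=0,\qquad\Phi^M_f(\alpha)=0 .
\end{equation}

\begin{definition}\label{def:ind}
The \emph{absolute index} $\Ind_Z(g,f)\in K_n(I_Z)$ is the class whose image under $\beta$ is represented by
\[
\cS_\epsilon\to C_0(\R,I_Z),\qquad\alpha\mapsto\bigl(s\mapsto\Phi^M_{f^s}(\alpha)\bigr).
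\]
\end{definition}

\begin{lemma}\label{lem:indep}
If the scalar curvature is uniformly positive on $V$, then $\Ind_Z(g,f)$ does not depend on the admissible neck function $f$. We then denote it by $\Ind_Z(g)$.
\end{lemma}

\begin{proof}
Let $f_0,f_1$ be admissible. The functions $\max(f_0,\min(f_1,\tau))$, for $\tau\in[-\infty,\infty]$, are neck functions of a common type and connect $f_0$ to $\max(f_0,f_1)$. Wherever one of them is finite we are in $V$, and almost everywhere it agrees to first order with $f_0$, $f_1$ or a constant. So they are admissible with a common $\epsilon$. Proposition~\ref{prop:calculus}(1) turns this path into a homotopy of the homomorphisms in Definition~\ref{def:ind}. Now exchange the roles of $f_0$ and $f_1$.
\end{proof}

\subsection{The Case of a Product Collar}
Suppose that $M$ is compact and that $g$ is a product of positive scalar curvature near $N$. Let $M_R=M\cup N\times[0,R]$ and $M_\infty=M\cup N\times[0,\infty)$ carry the extended metric. The index of \cite{SS} is the localised index of \cite{Ro,Z1}. It is the class
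\[
\Ind(g)\in K_n(C^*_d(\widetilde M\subset\widetilde M_\infty)^\Gamma)\cong K_n(C^*_d(\Gamma))
\]
of $\cS_\epsilon\ni\alpha\mapsto\alpha(D)$ for small $\epsilon$. For large $R$, the collar $N\times[0,R]$ of $M_R$ has an admissible neck function $f$; see \eqref{eq:cot} below.

\begin{proposition}\label{prop:compare}
The absolute index $\Ind_M(g,f)$ of $M_R$ equals $\Ind(g)$ in $K_n(C^*_d(\Gamma))$.
\end{proposition}

\begin{proof}
Extend $f$ by $+\infty$ to $M_\infty$. For $s,\tau\in[-\infty,\infty]$ consider the potential
\[
F_{s,\tau}=\max(\min(f,\tau),s)
\]
on $M_\infty$. For small $\epsilon$ the inequality of Proposition~\ref{prop:positive} holds on the cylinder for all $s$ and $\tau$. So $\Phi^{M_\infty}_{F_{s,\tau}}$ maps $\cS_\epsilon$ to $I=C^*_d(\widetilde M\subset\widetilde M_\infty)^\Gamma$. It is zero for $s=\infty$. It also vanishes on $\cS_\epsilon$ for $s=-\infty$, because the potential is then finite only on the cylinder. We obtain a homotopy of homomorphisms $\cS_\epsilon\to C_0(\R,I)$ with parameter $\tau$. For $\tau=\infty$ the potential is $f^s$, and we get the image of $\beta\Ind_M(g,f)$. For $\tau=-\infty$ it is the constant $s$, and we get $\beta\Ind(g)$.
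\end{proof}

\section{Statement and Proof of the Main Theorem}\label{sec:main}

We keep the setting of Section~\ref{sec:mu}. Together with Lemma~\ref{lem:indep}, the following result contains Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $f$ be an admissible neck function for $V$, and let the scalar curvature be uniformly positive outside the closed set $Z$. Then
\[
j(\Ind_Z(g,f))=\mu([M,V]).
\]
In particular, $\mu([M,V])=0$ if $Z$ can be taken to be empty. An admissible neck function exists if $\scal\ge n(n-1)a^2$ on $V$ and the width of $V$ exceeds $2\pi/(na)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cycle}, $\mu([M,V])$ is represented by the restriction of $\Psi$ to $\cS_\epsilon$. By \eqref{eq:ends}, the first component of this restriction is zero. Its second component is the homomorphism of Definition~\ref{def:ind}. This proves the formula. If $Z=\emptyset$, then $I_Z=0$.

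For the last assertion let $\ell$ be the width of $V$. Put $\lambda=na/2$, so that $\kappa\ge\lambda^2$ on $V$, and $\delta=\pi/(\lambda\ell)<1$. With $r=\min(\dist(\cdot,N),\ell)$ define
\begin{equation}\label{eq:cot}
f=\lambda\cot(\pi r/\ell).
\end{equation}
Then $|df|\le\delta(\lambda^2+f^2)$. So $f$ is a neck function, and $\lambda^2+f^2-|df|\ge(1-\delta)\lambda^2$.
\end{proof}

In the analysis above, only Proposition~\ref{prop:positive} uses that $D$ is the spin Dirac operator. Now let $D$ be the Dirac operator of any graded $\Cl_k$-linear Dirac bundle over $M$, which need not be spin. Formula \eqref{eq:fund} defines its class $[D]\in K_k(M,V)$. We write $D_\rho$ for the operator twisted with $E_\rho$.

\begin{theorem}\label{thm:gap}
Let $V$ have width $\ell>\pi/\lambda$, where $\lambda>0$. If $d=\max$, assume that $M$ is compact. Suppose that
\begin{equation}\label{eq:gap}
\|D_\rho u\|\ge\lambda\|u\|
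\end{equation}
for each representation $\rho$ of $\Lambda$ used to define the completion $d$, and each smooth $u$ with compact support in the interior of $V$. Then Definition~\ref{def:ind}, with $Z=M$ and $f$ as in \eqref{eq:cot}, gives a class $\Ind(D)\in K_k(A(M))$ with $j(\Ind(D))=\mu([D])$. If \eqref{eq:gap} also holds on the interior of $M$ for the corresponding representations of $\Gamma$, then $\Ind(D)=0$.
\end{theorem}

\begin{proof}
Put $\epsilon^2=(1-\delta)\lambda^2$. By \eqref{eq:square} and \eqref{eq:gap}, $\|(D_\rho+f\sigma)u\|\ge\epsilon\|u\|$ for compactly supported $H^1$-sections over $U_f$. Let $\alpha\in\cS_0$, and let $v_i\in L^2(\widetilde V,S)$ be finitely many compactly supported sections. Each $\alpha(B)v_i$ is a limit, in the graph norm, of sections in the initial domain of $B$. After multiplication by a cut-off function, these are supported in a fixed compact subset of $\widetilde V$. So the inequality passes to $u=\sum[\alpha(B)v_i\otimes\xi_i]$. This means that
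\[
\rho_*\Phi_f^V\bigl((x^2-\epsilon^2)|\alpha|^2\bigr)\ge0 .
\]
The representations $\rho_*$ are jointly faithful on $A(V)$. As at the end of the proof of Proposition~\ref{prop:positive}, it follows that $\Phi^V_f$ vanishes on $\cS_\epsilon$. So does $\Phi^M_f=\psi\circ\Phi^V_f$. Thus \eqref{eq:ends} holds, and the formula follows as before. Under the last hypothesis the same argument applies to every $f^s$ on $M$, and shows that $\Phi^M_{f^s}$ vanishes on $\cS_\epsilon$.
\end{proof}

\section{The Optimal Curvature Condition for Compact Manifolds}\label{sec:sharp}

We now prove Theorem~\ref{thm:B}. Put $\kappa_0=\frac n{4(n-1)}s_0$ and $m_0=\frac n{2(n-1)}H_0$. The inequality in condition (1) then reads
\begin{equation}\label{eq:form}
\int_0^\ell(y'^2-\kappa_0y^2)\,dr\le m_0\,y(0)^2 .
\end{equation}
We shall use the following consequence of the Gauss and Riccati equations. Let $g=dr^2+g_r$, and let $m$ be $\frac n{2(n-1)}$ times the mean curvature of the level sets with respect to $-\partial_r$. For a positive function $z(r)$, the metric $dr^2+z^{4/n}g_r$ has
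\begin{equation}\label{eq:warp}
\kappa_{\mathrm{new}}=\kappa+\tfrac n{4(n-1)}(z^{-4/n}-1)\scal_{g_r}-\frac{z''}z+2m\frac{z'}z .
\end{equation}

\subsection{Vanishing of the Relative Index}
Assume (1), and let $M$ be as in (2). We shall enlarge $M$ by a thin exterior collar, which converts the mean curvature into scalar curvature, and then construct an admissible neck function.

\emph{Step 1: a strict inequality.} Let $r=\dist(\cdot,N)$ and $c_0=\frac12\min_M\kappa>0$. Enlarge the collar slightly towards the interior, so that its width is at least some $\ell_1>\ell$. Put $\kappa_1=\max(\kappa_0,c_0)$ on $[0,\ell]$ and $\kappa_1=c_0$ on $(\ell,\ell_1]$. Then $\kappa\ge\kappa_1\circ r$ where $r\le\ell_1$.

The form $\int_0^{\ell_1}(y'^2-\kappa_1y^2)-m_0y(0)^2$ takes a negative value on some $y$ with $y(\ell_1)=0$. Otherwise the function in \eqref{eq:form}, extended by zero, would minimise it. That function would then be a non-zero solution of $y''+\kappa_1y=0$ which vanishes on an interval, and this is impossible. So we can fix such a $y$ and a number $m_1<m_0$ with
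\begin{equation}\label{eq:strict}
\int_0^{\ell_1}(y'^2-\kappa_1y^2)\,dr<m_1\,y(0)^2 .
\end{equation}

\emph{Step 2: the exterior collar.} Extend $g$ a little beyond $N$ in the form $dr^2+g_r$, with $r<0$ outside $M$. On a thin exterior collar we have $\kappa\ge c_0$, $m\ge m_1$ and $\frac n{4(n-1)}\scal_{g_r}\ge-C_0$ for some $C_0\ge0$.

Let $z_1\in C^1[-1,\infty)$ equal $1$ on $[0,\infty)$ and satisfy
\[
z_1''(x)=-c_1e^{1/x}(1+x)^{-1/3}\qquad(-1<x<0),
\]
where $c_1>0$ is chosen so that $z_1(-1)=0$. This function is concave, and smooth on $(-1,\infty)$. On $(-1,0)$ we have $z_1\ge1+x$ and $0\le1-z_1\le z_1'\le\frac32c_1e^{1/x}$. Hence
\begin{equation}\label{eq:profile}
z_1'\le-\tfrac32z_1'',\qquad z_1^{-1/3}-z_1\le\tfrac43z_1^{-1/3}(1-z_1)\le-2z_1'' .
\end{equation}
Put $z(r)=z_1(r/\eta)$, and use the metric $dr^2+z^{4/n}g_r$ for $-\eta<r\le0$. By \eqref{eq:warp}, its function $\kappa$ is bounded below by
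\[
\kappa_1(r):=c_0-C_0(z^{-4/3}-1)-\frac{z''}z+2m_1\frac{z'}z .
\]
For $n=2$ this uses that $\scal_{g_r}=0$. By \eqref{eq:profile}, $\kappa_1\ge c_0$ if $\eta$ is small. Since $zz'$ vanishes at $-\eta$ and at $0$,
\[
\int_{-\eta}^0(z'^2-\kappa_1z^2)\,dr\le\int_{-\eta}^0\bigl((zz')'-2m_1zz'+C_0\bigr)dr=-m_1+C_0\eta .
\]

For small $\tau>0$ let $r_0$ be the point with $z(r_0)=\tau$, and cut the manifold off at $r=r_0$. The result is diffeomorphic to $M$ and has positive scalar curvature. Extend $y$ to $[r_0,0]$ by $y(0)(z-\tau)/(1-\tau)$. Choosing first $\eta$ and then $\tau$ small, we obtain from \eqref{eq:strict} and monotone convergence
\[
\int_{r_0}^{\ell_1}(y'^2-\kappa_1y^2)\,dr<0,\qquad y(r_0)=y(\ell_1)=0 .
\]

\emph{Step 3: the neck function.} The last inequality remains true with $\delta^2\kappa_1$ in place of $\kappa_1$, for some $0<\delta<1$. By Sturm's theory, the solution of $v''+\delta^2\kappa_1v=0$ with $v(r_0)=0$ and $v'(r_0)=1$ has a next zero $r_1<\ell_1$. On $(r_0,r_1)$ the function $F=v'/(\delta v)$ falls from $+\infty$ to $-\infty$ and satisfies $F'=-\delta(\kappa_1+F^2)$. Put $f=F\circ r$, extended by $-\infty$ where $r\ge r_1$. Then
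\[
|df|\le\delta(\kappa+f^2),\qquad\kappa+f^2-|df|\ge(1-\delta)c_0
\]
almost everywhere on $U_f$. So $f$ is an admissible neck function for the enlarged collar. Theorem~\ref{thm:main}, with $Z=\emptyset$, gives $\mu([M,N])=0$.

\subsection{Sharpness}
Assume that (1) fails. Then the solution of $y''+\kappa_0y=0$ with $y(0)=1$ and $y'(0)=-m_0$ has no zero in $[0,\ell]$, since otherwise its truncation at the first zero would give equality in \eqref{eq:form}. By continuous dependence on the coefficient, there is a smooth positive function $y$ on a slightly longer interval, with the same initial values, such that $-y''/y>0$ everywhere and $-y''/y\ge\kappa_0$ on $[0,\ell]$. We shall close up the warped product $dr^2+y^{4/n}g_{T^{n-1}}$ just beyond $r=\ell$.

For small $\eta>0$ put $L=\ell+\eta$ and $x=(r-\ell)/\eta$. Choose a smooth cut-off function $\zeta$ which is $0$ for $x\le\frac12$ and $1$ near $x=1$. Choose a smooth non-decreasing function $b$ on $(-\infty,1]$ with $b=0$ for $x\le0$ and $b=\cos(1-x)$ for $x\ge\frac12$. Define
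\[
y_\eta=y+\zeta(x)\,(y(L)-y),\qquad w(r)=\int_r^Lb\,y_\eta^{-2},\qquad
g=dr^2+y_\eta^{4/n}\bigl(w^2d\theta^2+g_{T^{n-2}}\bigr),
\]
where $g_{T^{n-2}}$ is flat. Near $r=L$ the function $y_\eta$ is constant and $w$ is a multiple of $\sin((L-r)/\eta)$. For a suitable period of $\theta$, we thus get a smooth metric on $M=D^2\times T^{n-2}$. Its scalar curvature is
\[
\scal=-\frac{4(n-1)}n\frac{y_\eta''}{y_\eta}-\frac{2(y_\eta^2w')'}{y_\eta^2w}
=-\frac{4(n-1)}n\frac{y_\eta''}{y_\eta}+\frac{2b'(x)}{\eta\,y_\eta^2w}.
\]
For $x\le\frac12$ the first term is positive and the second is non-negative. For $x\ge\frac12$ the first term is $O(\eta^{-1})$. The second is at least a constant times $\eta^{-2}$, since $b'=\sin(1-x)$ and $w=O(\eta(1-x))$. So $\scal>0$ for small $\eta$.

The function $r$ is the distance from $N=\{r=0\}$. On the collar $\{r\le\ell\}$ the function $w$ is constant, so $\scal\ge s_0\circ r$ there, and $H=H_0$. Finally, $\partial\mu([M,N])$ is, up to sign, the higher index of $T^{n-1}$ in $K_{n-1}(C^*(\Z^{n-1}))$, which is not zero. Thus (2) fails, and Theorem~\ref{thm:B} is proved.\qed

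\begin{remark}
Take $\kappa_0=\lambda^2$, any $\ell<\pi/\lambda$, and $H_0$ sufficiently negative. By Friedrich's inequality the resulting manifold satisfies both gap hypotheses of Theorem~\ref{thm:gap}. So the constant $\pi$ in that theorem is optimal, as is the constant in Theorem~\ref{thm:A}.
\end{remark}

\begin{example}\label{ex:torus}
Let $n\ge4$, and let $M$ be obtained from $T^n$ by removing the $0$-handle and the $n$ one-handles of the standard handle decomposition. Then $\Lambda$ is free and $\Gamma=\Z^n$. The maximal assembly maps of both groups are isomorphisms, and $[T^n]$ does not come from the $1$-skeleton. Hence the maximal relative index is non-zero. By Theorem~\ref{thm:B}, if $\scal\ge n(n-1)$ on $M$, then every collar has width less than $2\pi/n$.

Here $N$ is a connected sum of copies of $S^1\times S^{n-2}$, and the double of $M$ arises from $S^n$ by surgeries of codimension at least three. Both carry positive scalar curvature \cite{GL}. So this estimate is detected neither by the index of the boundary nor by the index of the double.
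\end{example}

\section{An Obstruction Lost in the Quotient Completion}\label{sec:q}

We prove Theorem~\ref{thm:C} by means of a projection coming from a spectral gap, a device familiar from \cite{HLS}. Let
\[
\Lambda=\ker\bigl(\SL_2(\Z[\tfrac12])\to\SL_2(\mathbb F_3)\bigr).
\]
This is a torsion-free irreducible lattice in $\SL_2(\R)\times\SL_2(\mathbb Q_2)$. We use the following known facts.
\begin{itemize}
\item[(a)] $\SL_2(\Z[\frac12])$ is an amalgam of two copies of $\SL_2(\Z)$ over a subgroup of finite index \cite[II.1.4]{Ser}. So $\Lambda$ is the fundamental group of a finite graph of finitely generated free groups, and $B\Lambda$ can be taken to be a finite $2$-complex.
\item[(b)] Every non-trivial normal subgroup of $\Lambda$ has finite index \cite{Ma}.
\item[(c)] $\SL_2(\Z[\frac12])$, and hence each subgroup of finite index, has property $(\tau)$: the trivial representation is isolated among the irreducible unitary representations with finite image \cite[Section~4.3]{Lu}.
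\item[(d)] $\Lambda$ has the Haagerup property, so the assembly map $K_*(B\Lambda)\to K_*(C^*_{\max}(\Lambda))$ is an isomorphism \cite{HK}. For the passage to real $K$-theory see \cite{Sc}.
\end{itemize}
Reduction modulo $5$ maps $\Lambda$ onto $\SL_2(\mathbb F_5)$, which is the binary icosahedral subgroup of $\mathrm{SU}(2)$. Let $\Gamma=A_5\subset\mathrm{SO}(3)$ be its image, and let $\varphi\colon\Lambda\to\Gamma$ be the resulting surjection.

\begin{lemma}\label{lem:jq}
The map $j\colon K_*(C^*_q(\Gamma))\to K_*(C^*_q(\Gamma,\Lambda))$ is zero.
\end{lemma}

\begin{proof}
Let $\Delta=\sum(1-\gamma)$, summed over a finite symmetric generating set of $\ker\varphi$. This group is non-amenable, so $\Delta$ is invertible on $\ell^2(\Lambda)$. By (c), its non-zero spectrum on the finite quotients of $\Lambda$ is uniformly bounded away from zero. By (b), zero is therefore isolated in the spectrum of $\Delta\in C^*_q(\Lambda)$. The corresponding spectral projection $Q$ projects onto the $\ker\varphi$-invariant vectors, so it is central. Then $\varphi(\gamma)\mapsto Q\gamma$ defines a homomorphism which is right inverse to $C^*_q(\Lambda)\to C^*_q(\Gamma)$. The claim follows from \eqref{eq:les}.
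\end{proof}

Let $\rho$ be the real representation of $\Gamma$ on $\R^3$. The virtual representation $\rho-3$ induces a homomorphism
\[
\vartheta\colon K_{10}(C^*(\Gamma))\to K_{10}(\R)=\Z/2 .
\]
On the image of the assembly map, $\vartheta$ is the index pairing with $E_\rho-3$.

\begin{lemma}\label{lem:theta}
The map $\vartheta$ vanishes on the image of $K_{10}(C^*_{\max}(\Lambda))$. There is a closed connected spin manifold $Y$ of dimension $10$, with fundamental group $\Gamma$, whose higher index $\Ind(Y)$ satisfies $\vartheta(\Ind(Y))\ne0$.
\end{lemma}

\begin{proof}
Over $B\Lambda$ the structure group of $E_{\rho\circ\varphi}$ lifts to $\mathrm{SU}(2)$. By (a) this bundle is trivial, so the first claim follows from (d).

Map $\pi_1(T^2)$ onto a Klein four-group in $\Gamma$. Over $T^2$, the bundle $E_\rho$ is then the sum of the three non-trivial real line bundles. Hence the index of the Dirac operator twisted with $E_\rho-3$, in $K_2(\R)=\Z/2$, is the sum of the Arf invariants of all four spin structures. This sum is $1$. Take the product of $T^2$ with a simply connected spin $8$-manifold of $\hat A$-genus one. Then perform spin surgeries over $B\Gamma$ to make the fundamental group equal to $\Gamma$. By Bott periodicity and bordism invariance, the result $Y$ has the required property.
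\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Embed the $2$-complex $B\Lambda$ in $Y$ so that the embedding induces $\varphi$. Let $Y_0$ be a smooth regular neighbourhood, let $M$ be the closure of its complement, and let $N=\partial M$. By general position $\pi_1(M)=\Gamma$ and $\pi_1(N)=\Lambda$. As $Y_0$ is built from handles of index at most two, $N$ admits positive scalar curvature \cite{GL}.

The excision $(M,N)\to(Y,Y_0)$ sends $[M,N]$ to the image of $[Y]$. By naturality of the index maps, $\mu([M,N])=j(\Ind(Y))$ in both completions. For the quotient completion this is zero by Lemma~\ref{lem:jq}. For the maximal completion it is non-zero by Lemma~\ref{lem:theta} and the exactness of \eqref{eq:les}.
\end{proof}

\end{document}
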